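\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title{The Bethe--Sommerfeld property of periodic quantum graphs with generic edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which periodic quantum graphs with $\delta$ couplings, and without vertices of degree two, have finitely many spectral gaps for almost all edge lengths. Such a graph must be the maximal abelian cover of a finite graph without leaves. Conversely, every such cover qualifies for all coupling constants, apart from explicit exceptions with at most three vertices per cell, for which we find the exact condition on the constants. For strong coupling the number of gaps is nonzero. The key step is that these covers have no gaps at all when the coupling is Kirchhoff; this proves the full spectrum conjecture of Higuchi and Shirai. We also treat periodic potentials, and we construct graphs periodic in a single direction with a finite nonzero number of gaps.
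\end{abstract}

\noindent\textit{Keywords:} quantum graphs, Bethe--Sommerfeld conjecture, maximal abelian cover, full spectrum conjecture, Diophantine approximation

\section{Introduction}

A Schr\"odinger operator in $\R^\nu$, $\nu\ge2$, with a smooth periodic potential has finitely many spectral gaps, as Bethe and Sommerfeld predicted; see \cite{Pa08}. Periodic quantum graphs often have infinitely many \cite[Sec.~5.1]{BK13}. Exner and Turek \cite{ET17} called a periodic graph a \emph{Bethe--Sommerfeld graph} if the number of its gaps above the spectral threshold is finite and nonzero. They showed that scale-invariant vertex couplings exclude this property, and that it occurs for certain rectangular lattices with a $\delta$ coupling. They left open whether it can occur for $\Z$-periodic graphs with cells linked by several edges.

Their examples are exceptional. The side ratio has to be badly approximable \cite{Ex96}, so it lies in a null set (see also \cite{HT19}), and the coupling constant is confined to a bounded window. Turek \cite{Tu19} extended the construction to cuboidal lattices in any dimension, with sufficient conditions which again involve badly approximable ratios and a weak coupling. The dilated honeycomb lattice was analyzed in \cite{ET15}. Our aim is to pass from particular lattices to general periodic graphs, and to find out what happens for typical edge lengths.

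Let $\Gamma$ be a connected metric graph on which $\Z^\nu$, $\nu\ge1$, acts freely with a finite quotient $G=(V,E)$. Loops and multiple edges are allowed, and the edge lengths of $G$ form a vector $\ell\in(0,\infty)^E$. The Hamiltonian $H$ acts as $-\mathrm d^2/\mathrm dx^2+q$, with $q$ real, bounded and periodic. At each vertex lying over $v\in V$ we impose the $\delta$ coupling: $\psi$ is continuous and the sum of its outgoing derivatives is $\alpha_v\psi(v)$, where $\alpha\in\R^V$. A \emph{gap} is a bounded component of $\R\setminus\sigma(H)$.

We always have $\nu\le|E|-|V|+1$. If equality holds, then $\Gamma$ is the maximal abelian cover of $G$, and we call it \emph{maximal}. The square, cubic, honeycomb and diamond lattices are examples. Our first result is a dichotomy.

\begin{theorem}\label{thm:dichotomy}
\textup{(i)} Let $\Gamma$ be maximal and let $G$ have no vertex of degree one. If $\alpha=0$ and $q=0$, then $\sigma(H)=[0,\infty)$ for all edge lengths.

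\textup{(ii)} If $\Gamma$ is not maximal, or $G$ has a vertex of degree one, then $H$ has infinitely many gaps for all rationally independent lengths, all $\alpha$ and all $q$.
\end{theorem}

For equal lengths, part (i) gives the \emph{full spectrum conjecture} of Higuchi and Shirai \cite[Problem~C]{HS99}, \cite[Conj.~2.4]{HS04}.

\begin{corollary}\label{cor:HS}
If a finite connected graph has all degrees at least two, then the normalized discrete Laplacian on its maximal abelian cover has spectrum $[0,2]$.
\end{corollary}

Higuchi and Shirai proved this for graphs with even degrees and for some regular graphs of odd degree; graphs with one cycle are treated in \cite{FLP18}. The conjecture is listed as open in \cite{ABG25,LMST25}.

It remains to see what the couplings do to the gapless graphs of part (i). For a \emph{signing} $\chi:V\to\{\pm1\}$, let $R_\chi$ be the set of edges, loops included, whose two ends have the same sign. Let $m_\chi+1$ be the number of components of the graph $(V,R_\chi)$. We call $\chi$ \emph{critical} if
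\[
|R_\chi|+m_\chi\le2.
\]
The left-hand side is at least $|V|-1$, so \emph{there is no critical signing when $|V|\ge4$}. The graphs which have one are listed in Section~\ref{s:examples}.

\begin{theorem}\label{thm:delta}
Let $\Gamma$ be maximal, let all degrees be at least three, and let $q=0$.

\textup{(i)} For almost every $\ell$, the number of gaps is finite for every $\alpha$ such that $\sum_v\chi_v\alpha_v=0$ for all critical signings $\chi$.

\textup{(ii)} For any other $\alpha$, the number of gaps is infinite for almost every $\ell$.
\end{theorem}

If $G$ is simple, that is, without loops and multiple edges, we can add any potential.

\begin{theorem}\label{thm:potential}
Let $G$ be simple with all degrees at least three. For almost every $\ell$ the following holds for all $\alpha$ and $q$: the number of gaps is finite if and only if $\Gamma$ is maximal.
\end{theorem}

The existence theorem of \cite{ET17} now takes the following form, which also answers the question about $\Z$-periodic graphs.

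\begin{theorem}\label{thm:existence}
\textup{(i)} Let $\Gamma$ be maximal, with all degrees at least three and no critical signing, and let $q=0$. For almost every $\ell$ it is a Bethe--Sommerfeld graph whenever $\min_v|\alpha_v|$ is large enough.

\textup{(ii)} For every $\nu\ge1$ there are $\Z^\nu$-periodic Bethe--Sommerfeld graphs with $\delta$ couplings.
\end{theorem}

The main tool is Theorem~\ref{thm:twist}: a Hermitian matrix which is invertible for all choices of the edge phases stays invertible when the phases are replaced by unitary matrices. It suffices therefore to construct \emph{vector-valued} Bloch solutions, which is much easier. The theorem is in the spirit of a result of Camion and Hoffman \cite{CH66} on matrices with prescribed moduli of entries. Its proof builds on the second variation of magnetic eigenvalues, due to Berkolaiko \cite{Be13} and Colin de Verdi\`ere \cite{CdV13}. Alon, Berkolaiko and Goresky \cite{ABG25} extended that computation to eigenvectors with zeros and suggested that it might lead to the full spectrum conjecture. Our splitting of the vertex set, genericity condition and index count are versions of theirs. The passage from a local to a global extremum by a rank bound appears in \cite{BCCM22}. What we add is an induction which carries the bound over to unitary matrices. As in \cite{BG00,BB13,ET17}, high energies are handled through the flow $k\mapsto k\ell$ on a torus.

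\section{Graphs outside the Bethe--Sommerfeld class}

\subsection{The vertex matrix}

Orient each edge $e$ from $e_-$ to $e_+$. For a function $f$ on $V$ we abbreviate $f_{e_\pm}$ to $f_\pm$ when the edge is clear. Let $T_e(k)\in SL(2,\R)$ be the matrix which transports $(\psi,\psi'/k)$ along $e$ for solutions of $-\psi''+q\psi=k^2\psi$, $k>0$. By variation of constants it differs by $O(1/k)$ from the rotation through the angle $k\ell_e$. Hence
\begin{equation}\label{eq:T}
T_e=\begin{pmatrix}c_e&s_e\\-s_e&c_e\end{pmatrix}
\begin{pmatrix}\lambda_e&0\\ \mu_e&\lambda_e^{-1}\end{pmatrix},
\qquad c_e=\cos\phi_e,\quad s_e=\sin\phi_e,\quad\lambda_e>0,
\end{equation}
where $\phi_e-k\ell_e$, $\lambda_e-1$ and $\mu_e$ are $O(1/k)$, and vanish if $q=0$. We call $k$ \emph{regular} if all $s_e\ne0$. This excludes only the discrete set of $k$ for which $k^2$ is a Dirichlet eigenvalue of an edge.

For regular $k$ and unitary $N\times N$ matrices $U=(U_e)_{e\in E}$, define a Hermitian operator on $(\C^N)^V$ by its quadratic form
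\begin{equation}\label{eq:M}
M_k(U)[f]=\sum_e\frac{c_e(\lambda_e^2|f_-|^2+|f_+|^2)-2\lambda_e\Re\langle f_-,U_ef_+\rangle}{s_e}+\sum_v\varepsilon_v|f_v|^2,
\end{equation}
where $\varepsilon_v=\alpha_v/k+\sum_{e_-=v}\lambda_e\mu_e=O(1/k)$. For $N=1$ we write $z\in\T^E$ instead of $U$, with $\T$ the unit circle. If the equation is solved on each edge $e$ with the end values $f_-$ and $z_ef_+$, the vertex conditions become $M_k(z)f=0$.

The covering $\Gamma\to G$ is given by a surjection $H_1(G,\Z)\to\Z^\nu$. Call $z$ \emph{admissible} if $\prod_ez_e^{n_e}=1$ for each integer cycle $n$ in its kernel. If $\Gamma$ is maximal, the kernel is trivial and every $z$ is admissible. Floquet--Bloch theory \cite[Chap.~4]{BK13} gives, for regular $k$,
\begin{equation}\label{eq:floquet}
k^2\in\sigma(H)\quad\Longleftrightarrow\quad M_k(z)\text{ is singular for some admissible }z.
\end{equation}
The spectrum is a locally finite union of closed bands and is unbounded above. So there are infinitely many gaps exactly when $k^2\notin\sigma(H)$ for arbitrarily large regular $k$.

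\subsection{Non-maximal graphs and graphs with leaves}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\textup{(ii)}]
For a vector $\phi$ with all $\sin\phi_e\ne0$, let $M^\phi(z)$ be the form \eqref{eq:M} with $\lambda_e=1$ and $\varepsilon_v=0$. By Kronecker's theorem $k\ell\to\phi$ modulo $2\pi$ along some sequence $k\to\infty$, and then $M_k(z)\to M^\phi(z)$ uniformly in $z$. The admissible $z$ form a compact set. It is thus enough to find a $\phi$ for which $M^\phi(z)$ is invertible for all of them.

Suppose that $\Gamma$ is not maximal. Take a nonzero cycle $n$ in the kernel and divide it by the greatest common divisor of its entries. It stays in the kernel, and now some $n_{e_0}$ is odd. Put $\phi_{e_0}=\pi+t$ and $\phi_e=t$ for $e\neq e_0$. As $t\searrow0$,
\[
\sin t\;M^\phi(z)[f]\longrightarrow|f_{(e_0)_-}+z_{e_0}f_{(e_0)_+}|^2+\sum_{e\ne e_0}|f_--z_ef_+|^2 .
\]
If the limit vanishes for some $f\ne0$, then $f$ has no zeros and $\prod_ez_e^{n_e}=-1$. The limit is therefore positive definite for admissible $z$, and by compactness so is $M^\phi(z)$ for small $t$.

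Suppose next that $e_0$ joins a vertex $v$ to a vertex $u=(e_0)_-$ of degree one. Put $\phi_{e_0}=3\pi/4$ and $\phi_e=t$ otherwise. The term of $e_0$ equals $-|f_u+\sqrt2z_{e_0}f_v|^2+|f_v|^2$. Each other term is at least
\begin{equation}\label{eq:short}
\frac{(|f_-|-|f_+|)^2}{\sin t}-\tan\frac t2\,\big(|f_-|^2+|f_+|^2\big).
\end{equation}
Since $G-u$ is connected, the Schur complement obtained by eliminating $f_u$ is positive definite for all $z$ once $t>0$ is small. Hence $M^\phi(z)$ is invertible.
\end{proof}

\section{Absence of gaps for the Kirchhoff coupling}

\subsection{From phases to unitary matrices}

In this subsection $G$ is any finite graph, not necessarily connected. Given $d\in\R^V$ and $t\in\R^E$, put
\[
J(U)[f]=\sum_vd_v|f_v|^2+2\sum_et_e\Re\langle f_-,U_ef_+\rangle,\qquad f\in(\C^N)^V.
\]
We denote by $J_S$ the restriction to functions supported in $S\subset V$, and by $n_+$ the number of positive eigenvalues.

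\begin{theorem}\label{thm:twist}
If $J(z)$ is invertible for every $z\in\T^E$, then $J(U)$ is invertible for every $N$ and every $U\in\mathrm U(N)^E$.
\end{theorem}

\begin{proof}
We use induction on $|V|$, the empty graph being trivial. By hypothesis $m=n_+(J(z))$ does not depend on $z$. Since $\mathrm U(N)^E$ is connected, the conclusion also implies that $n_+(J(U))=Nm$.

\emph{Step 1: reductions.} It suffices to prove that the hypothesis implies
\begin{equation}\label{eq:goal}
n_+(J(U))\le Nm.
\end{equation}
Indeed, apply this to $J+\delta$ and $-J+\delta$ with a small $\delta>0$. We find that $J(U)$ has at most $Nm$ nonnegative and at most $N(|V|-m)$ nonpositive eigenvalues, so zero is not an eigenvalue.

The hypothesis is open in $(d,t)$ and $n_+$ is lower semicontinuous. We may thus assume that all $t_e\ne0$ and that the following condition holds.

\begin{itemize}
\item[(G)] Let $S\subset V$, let $z_e=\pm1$ on the edges inside $S$, and let $\psi$ be an eigenvector of $J_S(z)$ without zero entries. If $w\notin S$ has a neighbour in $S$, then no sum $\sum\pm|t_e\psi_v|$, taken over the edges $e$ joining $w$ to vertices $v\in S$, is zero.
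\end{itemize}

This is true for almost all $(d,t)$. Indeed, for almost all coefficients inside $S$ the matrices $J_S(z)$ have simple spectra, and (G) then excludes finitely many hyperplanes in the remaining $t_e$.

The case $m=|V|$ is trivial. Otherwise let $r>0$ be the least number for which some $J(z)+r$ is singular, and replace $J$ by $J+r$. This preserves (G) and cannot decrease $n_+(J(U))$. Now every $J(z)$ has exactly $m$ positive eigenvalues, all at least $r$, and $J(z)\psi=0$ for a particular $z$ and some $\psi\ne0$. After a gauge transformation we have $\psi\ge0$.

Let $S$ be the support of $\psi$, let $D$ be the set of vertices outside $S$ adjacent to $S$, and put $Z=V\setminus(S\cup D)$. Reversing an edge only inverts $U_e$, so we may orient the edges between $D$ and $S$ towards $S$.

\emph{Step 2: the second variation.} Consider the function $\Phi(\theta,f)=J(z\e^{\im\theta})[\psi+f]$ on $\R^E\times\C^V$. The projection $P(\theta)$ onto the positive spectral subspace of $J(z\e^{\im\theta})$ is smooth. With $g=P(\theta)(\psi+f)$ we have
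\[
\Phi\le J(z\e^{\im\theta})[g],
\]
and both $\Phi$ and $g$ vanish at the origin. Since $g=P(\theta)g$, the linear part of $g$ takes values in the range of $P(0)$, which has real dimension $2m$. Consequently $\Phi$ has no linear part, and its quadratic part $Q$, a real quadratic form, satisfies
\begin{equation}\label{eq:Q}
n_+(Q)\le2m.
\end{equation}
The vanishing of $\partial\Phi/\partial\theta_e$ shows that $z_e=\pm1$ for the edges inside $S$.

\emph{Step 3: upper bounds.} For $e$ inside $S$ put $\omega_e=-t_ez_e\psi_-\psi_+\ne0$, and write $f_v=\psi_vx_v$ for $v\in S$. By the equation $J(z)\psi=0$, the sum of $\omega_e$ over the ends at $v\in S$ of such edges is $d_v\psi_v^2$. Hence, for every $U$,
\begin{equation}\label{eq:split}
J(U)[f]=\sum_{e\subset S}\omega_e|x_--z_eU_ex_+|^2+2\Re\sum_{w\in D}\langle f_w,y_w\rangle+J_{D\cup Z}(U)[f],
\end{equation}
where $y_w=\sum t_eU_ef_+$ is a sum over the edges from $w$ to $S$.

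Let $p$ be the number of positive $\omega_e$, and let $p_0=n_+(J_S(z))$. Impose the conditions $f|_D=0$, and $x_-=z_eU_ex_+$ whenever $\omega_e>0$. On the resulting subspace $J(U)[f]\le J_Z(U)[f]$, and therefore
\begin{equation}\label{eq:upper}
n_+(J(U))\le N(p+|D|)+n_+(J_Z(U)).
\end{equation}
For $U=z$ we can also just impose $f|_D=0$, since no edge joins $S$ to $Z$. With $m_Z=n_+(J_Z(z))$ we thus get two inequalities,
\begin{equation}\label{eq:two}
m\le p+|D|+m_Z,\qquad m\le p_0+|D|+m_Z.
\end{equation}

\emph{Step 4: these are equalities.} Insert $U=z\e^{\im\theta}$ and $x=1+\xi$ into \eqref{eq:split}. The numbers $y_w$ vanish at the origin, so
\[
Q=\sum_{e\subset S}\omega_e\big(\Re(\xi_--\xi_+)\big)^2+\sum_{e\subset S}\omega_e\eta_e^2+2\Re\sum_{w\in D}\bar f_w\dot y_w+J_{D\cup Z}(z)[f],
\]
where $\eta_e=\Im(\xi_--\xi_+)-\theta_e$ and $\dot y_w=\sum t_ez_e\psi_+(\im\theta_e+\xi_+)$.

For each $w\in D$ the numbers $t_ez_e\psi_+$ add up to zero. By (G) they do not lie on one real line through the origin. A suitable choice of the corresponding $\theta_e$ therefore gives $\dot y_w$ any complex value. It follows that $\Re\xi$, $\eta$, $\dot y$ and $f|_{D\cup Z}$ can be prescribed independently. A linear shift of $\dot y$ absorbs all the terms of $J_{D\cup Z}(z)[f]$ which contain $f|_D$, leaving $J_Z(z)[f]$. The first sum in $Q$ has $p_0$ positive squares by \eqref{eq:split}. Altogether,
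\[
n_+(Q)=p_0+p+2|D|+2m_Z.
\]
Comparing this with \eqref{eq:Q} and \eqref{eq:two}, we obtain $m=p+|D|+m_Z$.

\emph{Step 5: induction.} The phases of the edges inside $Z$ can be changed at will without affecting $J(z)\psi=0$ or $p$. By Step~4, then, $n_+(J_Z(z))=m-p-|D|$ for \emph{all} these phases. By compactness the positive eigenvalues of $J_Z(z)$ are bounded away from zero. So, for every small $\delta>0$, the matrices $J_Z(z)-\delta$ are all invertible, with $m_Z$ positive eigenvalues. Since $|Z|<|V|$, the induction hypothesis gives $n_+(J_Z(U)-\delta)=Nm_Z$, and hence $n_+(J_Z(U))=Nm_Z$. Now \eqref{eq:upper} yields \eqref{eq:goal}.
\end{proof}

\subsection{Vector-valued solutions}

We return to the quantum graph. The form \eqref{eq:M} is of the type just considered, which leads to the following test.

\begin{proposition}\label{prop:test}
Let $\Gamma$ be maximal and $k$ regular. Suppose that numbers $\rho_v>0$ and $B_e,C_e\in\R$ satisfy
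\begin{align}
\tfrac12(\rho_+-\lambda_e^2\rho_-)-s_eC_e&=0\qquad(e\in E),\label{eq:L1}\\
\sum_{e_-=v}(s_eB_e+c_eC_e)+\sum_{e_+=v}(s_eB_e-c_eC_e)-\varepsilon_v\rho_v&=0\qquad(v\in V).\label{eq:L2}
\end{align}
Put $A_e=\rho_+-c_eB_e-s_eC_e$ and $j_e=(A_e^2-B_e^2-C_e^2)^{1/2}$. Suppose that the $j_e$ are real and that, among the edge ends at any one vertex, no $j_e$ exceeds the sum of the others. Then $k^2\in\sigma(H)$.
\end{proposition}

\begin{proof}
Fix a unit vector $u\in\R^3$. The last assumption allows us to close a planar polygon at each vertex. That is, we can attach unit vectors $n_{e,\pm}\perp u$ to the edge ends so that $\sum j_en_{e,\pm}=0$, the sum being over the ends at any given vertex.

For a fixed edge put
\[
X=\lambda_e^2\rho_-=A_e+c_eB_e-s_eC_e,\qquad Y=\rho_+=A_e+c_eB_e+s_eC_e,\qquad g=c_eA_e+B_e.
\]
Then $XY-g^2=s_e^2j_e^2$, so the vectors $u_\pm=(gu+s_ej_en_{e,\pm})/\sqrt{XY}$ have unit length. The pairs $(u,u_+)$ and $(u_-,u)$ have the same Gram matrix. Hence there is an orthogonal matrix $U_e$ with $U_eu=u_-$ and $U_eu_+=u$.

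Take $f_v=\sqrt{\rho_v}\,u$. The two ends of $e$ contribute to $\sqrt{\rho_v}\,(M_k(U)f)_v$ the vectors
\begin{align*}
s_e^{-1}\big(c_eXu-\sqrt{XY}\,u_-\big)&=-(s_eB_e+c_eC_e)u-j_en_{e,-},\\
s_e^{-1}\big(c_eYu-\sqrt{XY}\,u_+\big)&=-(s_eB_e-c_eC_e)u-j_en_{e,+}.
\end{align*}
By \eqref{eq:L2} and the choice of the $n_{e,\pm}$ we get $M_k(U)f=0$. Theorem~\ref{thm:twist} shows that some $M_k(z)$ is singular, and \eqref{eq:floquet} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\textup{(i)} and Corollary~\ref{cor:HS}]
Here $\lambda_e=1$ and $\varepsilon_v=0$. Take $\rho_v=1$ and $B_e=C_e=0$. Then all $j_e=1$, and Proposition~\ref{prop:test} applies because all degrees are at least two. Thus $k^2\in\sigma(H)$ for every regular $k$. As the spectrum is closed and $H\ge0$, it equals $[0,\infty)$.

If all $\ell_e=1$ and $0<k<\pi$, then $\sin k\,M_k(z)=\cos k\,\mathrm{Deg}-\mathrm{Adj}(z)$, with the degree matrix and the magnetic adjacency matrix of $G$. Hence $1-\cos k$ is an eigenvalue of some Floquet matrix $I-\mathrm{Deg}^{-1}\mathrm{Adj}(z)$ of the normalized Laplacian. Its spectrum, a closed subset of $[0,2]$, is therefore the whole interval.
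\end{proof}

\section{Diophantine preliminaries}

We need two metric statements about the flow $k\mapsto k\ell$. The first limits the number of approximate relations which can hold simultaneously. We write $X\lesssim Y$ for an inequality up to a constant factor and, along a sequence $k\to\infty$, $X\preceq k^a$ for $X\le k^{a+o(1)}$.

\begin{lemma}\label{lem:few}
Almost every $\ell$ has the following property. Let $k\to\infty$ along a sequence, let $\phi=k\ell+O(1/k)$, and suppose that $-\log|\sin\phi_e|/\log k\to\gamma_e\in[0,\infty]$ for each $e$. Let $0<\kappa\le1$, $\tau>0$ and $F\subset E$. Assume that each $e\in F$ satisfies $\gamma_e+\tau\le\kappa$ and
\begin{equation}\label{eq:relation}
|L_e(\phi)|\preceq k^{\gamma_e-\tau},\qquad L_e(\phi):=\cot\phi_e+\sum_{e'\notin F}n_{ee'}\cot\phi_{e'},
\end{equation}
with fixed $n_{ee'}\in\{0,\pm1\}$ which vanish unless $\gamma_{e'}\le\gamma_e$. Then
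\begin{equation}\label{eq:budget}
\sum_{e\in E}\min\{\gamma_e,\kappa\}+|F|\tau\le1+\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Fix $F$, the $n_{ee'}$, and rational numbers $x_e$ $(e\in E)$, $y_e$ $(e\in F)$ and $\zeta>0$ such that
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{e\notin F}x_e+\sum_{e\in F}(2x_e-y_e)>1+\zeta.
\end{equation}
Let $\Omega_K\subset(\R/\pi\Z)^E$ be the set where $|\sin\phi_e|\le K^{-x_e}$ for all $e$ and $|L_e(\phi)|\le K^{y_e}$ for $e\in F$. We integrate first over the variables in $F$, using $|\mathrm d\phi|=\sin^2\phi\,|\mathrm d\cot\phi|$, and get $|\Omega_K|\lesssim K^{-\Sigma}$.

The grid $K^{-\zeta}\Z\cap[K/2,3K]$ has $O(K^{1+\zeta})$ points $k'$. For each of them, the $\ell$ in a fixed box with $k'\ell\in\Omega_K$ form a set of measure $O(K^{-\Sigma})$. By the Borel--Cantelli lemma, for almost every $\ell$ such a $k'$ exists for only finitely many $K=2^i$. We discard the exceptional sets of all the countably many choices made above.

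Suppose that \eqref{eq:budget} fails. We can then choose $\zeta>\kappa$, $x_e<\min\{\gamma_e,\kappa\}$ and $y_e>\gamma_e-\tau$ so that \eqref{eq:Sigma} holds. Given $k$, take $K=2^i$ with $K\le k<2K$, and let $k'$ be the nearest grid point. Then $k'\ell-\phi=O(k^{-\kappa})$. Replacing $\phi$ by $k'\ell$ changes each sine by $O(k^{-\kappa})$. It changes each cotangent occurring in $L_e$ by at most $k^{2\gamma_e-\kappa+o(1)}\preceq k^{\gamma_e-\tau}$. Hence $k'\ell\in\Omega_K$ for all large $k$ in the sequence, a contradiction.
\end{proof}

The second statement, of Khintchine type, says that two relations can be satisfied. The proof uses the standard second moment method, cf.\ \cite{Ha98}. By $\|\cdot\|$ we denote the distance to $\Z$.

\begin{lemma}\label{lem:hit}
Let $\mathcal K\subset(0,\infty)$ be measurable and of positive lower density, let $g_1,g_2:\mathcal K\to\R$ be measurable, and let $c>0$. For almost every $x\in\R^2$ there are arbitrarily large $k\in\mathcal K$ with $\|kx_i-g_i(k)\|<c/k$ for $i=1,2$.
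\end{lemma}

\begin{proof}
We may take $c\le1/4$. Fix a square $\mathcal Q$ of side $h\le1$ and a number $k_0\ge10/h$. The implied constants below depend only on $c$ and $\mathcal K$. Let $\mathcal A_k\subset\mathcal Q$ be the set where the two inequalities hold, so that $|\mathcal A_k|\gtrsim h^2/k^2$. Put
\[
X(x)=\int_{\mathcal K\cap[k_0,K]}\mathbf 1_{\mathcal A_k}(x)\,\frac{k\,\mathrm dk}{\log k},\qquad L=\log\log K.
\]
Integration by parts gives $\int X\gtrsim h^2L$ for large $K$.

Let $k=\varrho k'$ with $r\le\varrho\le2r$, where $r\in\{1,2,4,\dots\}$. In each coordinate, $\mathcal A_k$ is made of intervals of length $2c/k^2$ centred at the points $(n+g_i(k))/k$, and similarly for $k'$. Consider the pairs $(n,n')$ whose intervals meet within the side of $\mathcal Q$. The difference $(a,b)$ of two such pairs satisfies
\[
|b|\le B:=2hk',\qquad|a-b\varrho|\le\epsilon:=2r/k'.
\]
If $D(\varrho)$ is the number of integer solutions of these inequalities, then $|\mathcal A_k\cap\mathcal A_{k'}|\le D(\varrho)^2/k^4$.

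For $\epsilon\ge1/2$ we have $D\lesssim B\epsilon\lesssim hr$. For $\epsilon<1/2$ we have $D=1+2\#\{1\le b\le B:\|b\varrho\|\le\epsilon\}$. Let $\varrho$ be uniformly distributed in $[r,2r]$ and let $1\le b'\le b$. Given $b\varrho$ modulo one, $b'\varrho$ is uniformly distributed on a progression with step $\gcd(b,b')/b$. So the probability that $\|b\varrho\|\le\epsilon$ and $\|b'\varrho\|\le\epsilon$ is $\lesssim\epsilon^2+\epsilon\gcd(b,b')/b$. Moreover, $\sum_{b'\le b\le B}\gcd(b,b')/b\lesssim B\log B$. In both cases the mean value of $D^2$ is thus $\lesssim h^2r^2+r\log k'$. Consequently
\[
\int X^2\lesssim\int_{k_0}^K\sum_{r\le K}\Big(\frac{h^2}{\log(rk')}+\frac1r\Big)\frac{\mathrm dk'}{k'\log k'}\lesssim h^2L^2+L.
\]

Using the Cauchy--Schwarz inequality and letting $K\to\infty$, we see that $\bigcup_{k\ge k_0}\mathcal A_k$ has measure $\gtrsim h^2$. Letting $k_0\to\infty$, we conclude that the points $x$ with the required property fill a fixed proportion of every small square. By Lebesgue's density theorem they form a set of full measure.
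\end{proof}

\section{Number of spectral gaps of maximal graphs}

Throughout this section $\Gamma$ is maximal and all degrees are at least three. In particular, $|E|\ge2$.

\subsection{Finitely many gaps}

\begin{proposition}\label{prop:finite}
Let $\ell$ have the property of Lemma~\ref{lem:few}, and assume that $q=0$ or that $G$ is simple. If $H$ has infinitely many gaps, then $G$ has a critical signing $\chi$. If $q=0$, it can be chosen so that $\sum_v\chi_v\alpha_v\ne0$.
\end{proposition}

\begin{proof}
Take a sequence of regular $k\to\infty$ with $k^2\notin\sigma(H)$. Passing to a subsequence, we can number the edges so that $|s_1|\le|s_2|\le\cdots$, and assume that the limits $\gamma_1\ge\gamma_2\ge\cdots$ of Lemma~\ref{lem:few} exist.

\emph{Step 1: the scales.} Put $\gamma^\circ=0$ if $q=0$. Otherwise $G$ is simple, so $|E|\ge6$, and we put $\gamma^\circ=\gamma_3$. If $\gamma^\circ>0$, then \eqref{eq:budget} with $F=\emptyset$ and $\min\{\gamma^\circ,1\}$ in place of $\kappa$ gives $\gamma^\circ\le1/2$. Define
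\[
\kappa=1-\gamma^\circ,\qquad R=\{e:\gamma_e\ge\kappa\},\qquad\gamma^*=\max_{e\notin R}\gamma_e,\qquad\tau=\kappa-\gamma^*>0,
\]
with $\gamma^*=0$ if $R=E$. By \eqref{eq:budget}, $|R|\le2$ if $q=0$, and $|R|\le3$ in any case. If $\gamma^\circ>0$, the third edge contributes $\gamma^\circ$ to the sum in \eqref{eq:budget}. Hence every set $F\subset E\setminus R$ with relations \eqref{eq:relation} satisfies
\begin{equation}\label{eq:budget2}
\min\{\gamma_1,\kappa\}+\min\{\gamma_2,\kappa\}+|F|\tau\le2\kappa.
\end{equation}
In particular, $F$ must be empty if $|R|\ge2$.

\emph{Step 2: the dual problem.} Write $\rho_v=1+u_v$ and consider the cube $|u_v|,|B_e|,|C_e|\le1/10$. In this cube $0.7<j_e<1.3$, so the polygon condition of Proposition~\ref{prop:test} holds at every vertex. Therefore the system \eqref{eq:L1}, \eqref{eq:L2} has no solution there.

By convex separation, some combination $\Phi$ of the left-hand sides, with real coefficients $a_e$ and $b_v$ respectively, has no zero in the cube. Thus every coefficient of the affine function $\Phi(u,B,C)$ is smaller in modulus than $10|\Phi(0)|$, where
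\[
\Phi(0)=\tfrac12\sum_ea_e(1-\lambda_e^2)-\sum_v\varepsilon_vb_v\ne0.
\]
Let $\Lambda=\|b\|_\infty$ if $q=0$, and $\Lambda=\max\{\|a\|_\infty,\|b\|_\infty\}$ otherwise. Then $\Lambda>0$ and $|\Phi(0)|\lesssim\Lambda/k$. The coefficients of $B_e$, $C_e$ and $u_v$ give
\begin{gather}
|s_e(b_-+b_+)|<10|\Phi(0)|,\label{eq:D1}\\
|c_e(b_--b_+)-s_ea_e|\lesssim\Lambda/k,\qquad\Big|\sum_{e_-=v}a_e-\sum_{e_+=v}a_e\Big|\lesssim\Lambda/k.\label{eq:D2}
\end{gather}

If $q\ne0$, the first bound in \eqref{eq:D2} shows that $|a_e|\lesssim(\|b\|_\infty+\Lambda/k)/|s_3|$ for all edges but the first two. Since $G$ is simple, each of those two has an endpoint not lying on the other. The second bound in \eqref{eq:D2} therefore extends the estimate to them. As $k|s_3|\to\infty$, we get $\Lambda\lesssim\|b\|_\infty/|s_3|$.

In both cases we can now normalize, on a subsequence, so that $\|b\|_\infty=b_{v_0}=1$ for a fixed vertex $v_0$. Then $\Lambda/k\preceq k^{-\kappa}$, and \eqref{eq:D1} implies
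\begin{equation}\label{eq:alternate}
|b_-+b_+|\preceq k^{-\tau}\qquad(e\notin R).
\end{equation}
For $W\subset V$ let $\partial W$ be the set of edges with exactly one end in $W$, and let $e$ be the first of them. Summing the second expression in \eqref{eq:D2} over $W$ and eliminating $a$, we obtain
\begin{equation}\label{eq:cut}
\Big|s_e\sum_{e'\in\partial W}\big(b_{\mathrm{in}(e')}-b_{\mathrm{out}(e')}\big)\cot\phi_{e'}\Big|\preceq k^{-\kappa},
\end{equation}
where $\mathrm{in}(e')$ is the end in $W$ and $\mathrm{out}(e')$ is the other one.

Suppose that $\partial W\cap R=\emptyset$, and that at the ends of these edges $b$ agrees with a signing $\chi$ up to errors $\preceq k^{-\tau}$. By \eqref{eq:alternate} the two ends of each such edge have opposite signs, and \eqref{eq:cut} becomes
\begin{equation}\label{eq:cut2}
\Big|\sum_{e'\in\partial W}\chi_{\mathrm{in}(e')}\cot\phi_{e'}\Big|\preceq k^{\gamma_e-\tau}.
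\end{equation}
This is a relation of the form \eqref{eq:relation}.

\emph{Step 3: $R$ contains a cycle other than a loop.} By Step~1, $R$ is then a pair of parallel edges, or a triangle in a simple graph. Let $G_0$ be the component of $v_0$ in $(V,E\setminus R)$. By \eqref{eq:alternate}, on $G_0$ the vector $b$ agrees up to errors $\preceq k^{-\tau}$ with a signing $\chi$ which alternates along the edges. In particular, $G_0$ has no loops.

If $G_0$ had a vertex $v$ off the cycle, \eqref{eq:cut2} with $W=\{v\}$ would give a set $F$ with one element, contrary to \eqref{eq:budget2}. So all vertices of $G_0$ lie on the cycle. The vertex $v_0$, having degree at least three, is joined to another vertex of the cycle by an edge outside $R$. This rules out the triangle. Hence $G$ has just two vertices and no loops, and $\chi=(1,-1)$ is critical.

\emph{Step 4: the only cycles in $R$ are loops.} Construct a spanning tree by going through the edges in their order and keeping each one which closes no cycle. The tree contains all edges of $R$ other than loops. Let $F$ be the set of its remaining edges.

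For a tree edge $e$, let $W_e$ be the vertex set of one of the two parts into which $e$ splits the tree. Then $e$ is the first edge of $\partial W_e$, and the other edges of $\partial W_e$ belong neither to the tree nor to $R$. For a tree edge $e\in R$ we have $|c_e|\to1$ and $|s_e/s_{e'}|\preceq k^{-\tau}$ for $e'\notin R$. So \eqref{eq:cut} gives $|b_--b_+|\preceq k^{-\tau}$.

Together with \eqref{eq:alternate}, this shows that $\|b-\chi\|_\infty\preceq k^{-\tau}$ for a fixed signing $\chi$ with $R_\chi=R$ and $m_\chi=|F|$. The relations \eqref{eq:cut2} for the sets $W_e$, $e\in F$, allow us to use \eqref{eq:budget2}.

If $F=\emptyset$, then $\chi$ is constant and $E=R$. This is too few edges for a simple graph, so $q=0$ and $|R|\le2$. Then $G$ is one vertex with two loops, and $\chi$ is critical.

If $F\ne\emptyset$, then $|R|\le1$. For $|R|=1$ we have $\gamma_2=\gamma^*$, and \eqref{eq:budget2} yields $|F|\le1$. For $R=\emptyset$ the first edge belongs to $F$. Its relation, multiplied by $s_1$, reads $c_1+\sum\pm c_{e'}s_1/s_{e'}\to0$, which is impossible if $\gamma_1>\gamma_2$. Thus $\gamma_1=\gamma_2=\gamma^*$, and \eqref{eq:budget2} yields $|F|\le2$. In both cases $\chi$ is critical.

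\emph{Step 5: the coupling constants.} Let $q=0$. In each case found above the graph $(V,E\setminus R)$ is connected. This needs a comment only when $R$ is a single edge $vv'$ with $v\neq v'$. Then $|F|=1$ and $|V|=3$, and the other edges at $v$ and $v'$, along which $\chi$ alternates, lead to the third vertex.

Now $\beta:=\sum_v\alpha_vb_v=-k\Phi(0)$ is nonzero. Since $\gamma^*<1$, \eqref{eq:D1} shows that $b_-+b_+=o(|\beta|)$ for $e\notin R$. Following paths from $v_0$, where $b$ and $\chi$ coincide, we get $\|b-\chi\|_\infty=o(|\beta|)$. Therefore $\sum_v\alpha_v\chi_v=(1+o(1))\beta\ne0$.
\end{proof}

\begin{corollary}
Theorems~\ref{thm:delta}\textup{(i)} and~\ref{thm:potential} hold.
\end{corollary}

\begin{proof}
The first claim is immediate. A simple graph with degrees at least three has $|V|\ge4$, hence no critical signing. The second claim thus follows from Proposition~\ref{prop:finite} and Theorem~\ref{thm:dichotomy}(ii).
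\end{proof}

\subsection{Infinitely many gaps}

\begin{proof}[Proof of Theorem~\ref{thm:delta}\textup{(ii)}]
Let $\chi$ be critical with $\mu:=\sum_v\chi_v\alpha_v\ne0$. Changing $\chi$ to $-\chi$ if necessary, we have $\mu>0$. Write $R=R_\chi$ and $m=m_\chi$. Call the components of $(V,R)$ \emph{clusters}, and let $\chi_S$ be the sign of a cluster $S$. Choose a set $F$ of $m$ edges joining the clusters into a tree. Then $R\cup F$ has one or two elements.

Fix the lengths of all the other edges. For small $\delta_0>0$, the set $\mathcal K$ of those $k\ge1$ for which $|s_e|\ge\delta_0$ on all these edges has positive lower density. Put
\[
p_v=\frac{\alpha_v}{k}+\sum_{e\notin R,\ e\ni v}\cot\phi_e,\qquad P_S=\chi_S\sum_{v\in S}p_v.
\]
Each edge outside $R$ joins clusters of opposite signs, so $\sum_SP_S=\mu/k$ identically.

Regard the $\phi_e$ with $e\in F$ as unknowns. Removing the leaves of the tree one at a time, we can solve the equations $P_S=\mu/((m+1)k)$ for their cotangents. This gives target values $\phi_e^0(k)\in(0,\pi)$ whose cotangents are continuous and bounded on $\mathcal K$.

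Let $0<\delta<1$. By Lemma~\ref{lem:hit}, used with a dummy variable if $|R\cup F|=1$, the following holds for almost all lengths of the edges in $R\cup F$. There are arbitrarily large $k\in\mathcal K$ such that, modulo $\pi$,
\[
|k\ell_e-\phi_e^0(k)|<\delta/k\quad(e\in F),\qquad\chi_{e_-}k\ell_e\in(0,\delta/k)\quad(e\in R).
\]
For large $k$ of this kind, $|p_v|\le C$ and $P_S\ge\mu/((m+1)k)-C\delta/k$. Here and below, $C$ denotes constants independent of $k$ and $\delta$.

Let $f$ be supported in a cluster $S$, with $\max_S|f_v|=1$ and $\min_S|f_v|=1-\Delta$. Applying \eqref{eq:short} to the edges of $S$, we find for every $z$ that
\[
\chi_SM_k(z)[f]\ge\frac{k\Delta^2}{\delta|V|}-\frac{C\delta}k+P_S-C\Delta\ge\frac{\mu}{(m+1)k}-\frac{C\delta}k.
\]
This is positive if $\delta$ is small enough. Distinct clusters of the same sign are not adjacent. Hence $M_k(z)$ is positive definite on the functions supported in $\{\chi=1\}$ and negative definite on those supported in $\{\chi=-1\}$. It is therefore invertible for all $z$, and $k^2\notin\sigma(H)$.

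By \eqref{eq:floquet}, the lengths giving infinitely many gaps form a $G_\delta$ set. Fubini's theorem completes the proof.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:delta}(i), `almost every' cannot be replaced by `rationally independent'. If $\sum_v\alpha_v\ne0$, the last estimate applies to a constant signing, critical or not, with $R=E$ and $F=\emptyset$. The lengths for which its hypothesis holds with arbitrarily large $k$ form a dense $G_\delta$ set.
\end{remark}

\subsection{Strong coupling}

\begin{proposition}\label{prop:strong}
For fixed $\ell$ and $q$, the number of gaps tends to infinity as $\min_v|\alpha_v|\to\infty$.
\end{proposition}

\begin{proof}
Take Dirichlet eigenvalues $0<E_0<\dots<E_n$ of one edge of $\Gamma$, and regular $k_i$ with $E_{i-1}<k_i^2<E_i$. For strong coupling the matrices $M_{k_i}(z)$ are strictly diagonally dominant, so $k_i^2\notin\sigma(H)$.

Extend the Dirichlet eigenfunction $\psi$ belonging to $E_i$ by zero. At each endpoint $v$ add to it $\alpha_v^{-1}\psi'(v)h_v$, where $\psi'(v)$ is the outgoing derivative and $h_v$ is a fixed smooth cut-off function equal to one near $v$. The result belongs to the domain of $H$ and shows that $\operatorname{dist}(E_i,\sigma(H))=O(1/\min_v|\alpha_v|)$. So for strong coupling the points $k_i^2$ lie in $n$ different gaps.
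\end{proof}

Together with Theorem~\ref{thm:delta}(i), this proves Theorem~\ref{thm:existence}(i).

\section{Examples: lattices and tubes}\label{s:examples}

Among the graphs $G$ with degrees at least three, exactly the following ones have a critical signing, as one reads off from the definition. In each case we state the condition of Theorem~\ref{thm:delta}(i).
\begin{itemize}
\item One vertex with two loops, which gives the rectangular lattice. The condition is $\alpha=0$, in agreement with \cite{Ex96}.
\item Two vertices with at most one loop in total. The condition is $\alpha_1=\alpha_2$. This case includes the honeycomb and diamond lattices.
\item Three vertices, no loops, and a pair $v,v'$ joined by at most one edge. The condition is $\alpha_w=\alpha_v+\alpha_{v'}$ for every such pair, $w$ being the third vertex.
\end{itemize}
Theorem~\ref{thm:existence}(i) applies to all other graphs. For instance, two loops joined by an edge give a $\Z^2$-periodic example. One vertex with $d\ge3$ loops gives the cuboidal lattices, for which finiteness for almost all lengths can also be deduced from the explicit gap criterion of \cite{Tu19}.

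We can lower the number of periods without changing the spectrum. Let $\Gamma_d$ be the lattice graph on $\Z^d$ with edge length $\ell_j$ in the direction $\mathbf e_j$, with $q=0$ and a coupling constant $\alpha$. For $1\le\nu\le d$, let $\Gamma_{d,\nu}$ be its quotient by the translations $2(\mathbf e_j-\mathbf e_1)$, $2\le j\le d-\nu+1$. This is a Cayley graph of $\Z^\nu\times(\Z/2\Z)^{d-\nu}$, so it is $\Z^\nu$-periodic.

\begin{proposition}\label{prop:tube}
The Hamiltonians on $\Gamma_{d,\nu}$ and $\Gamma_d$ have the same spectrum.
\end{proposition}

\begin{proof}
The Floquet multipliers of $\Gamma_d$ fill $\T^d$. Those of $\Gamma_{d,\nu}$ form the subgroup where $z_j=\pm z_1$ for $j\le d-\nu+1$. At any real energy which is not a Dirichlet eigenvalue of an edge, the spectral condition has the form $\sum_jt_j\Re z_j=t_0$, with real coefficients depending on the energy. The left-hand side attains all its possible values already at the points $z_j=\sgn(t_j)\e^{\im\theta}$, which lie in the subgroup.

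An energy $(n\pi/\ell_j)^2$ belongs to both spectra. Indeed, the function equal to $\pm\sin(n\pi x/\ell_j)$ on the edges of direction $\mathbf e_j$, and to zero elsewhere, is for a suitable choice of signs a Bloch solution with all multipliers equal to $(-1)^n$.
\end{proof}

Taking $d\ge\max\{3,\nu\}$, we see that $\Gamma_{d,\nu}$ is a Bethe--Sommerfeld graph for almost all $(\ell_1,\dots,\ell_d)$ and all large $|\alpha|$. This proves Theorem~\ref{thm:existence}(ii). There is no conflict with Theorem~\ref{thm:dichotomy}(ii), because for $\nu<d$ the lengths repeat within the period cell.

The simplest tube, $\Gamma_{2,1}$, consists of two parallel chains with edges of length $\ell_1$, each pair of consecutive levels being also joined by two diagonals of length $\ell_2$. By Proposition~\ref{prop:tube} and \cite[Thm.~5.1]{ET17}, it is a Bethe--Sommerfeld graph if $\ell_1/\ell_2=(1+\sqrt5)/2$ and
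\[
-\frac{\pi^2}{\sqrt5}<\alpha\ell_1<-2\pi\tan\frac{(3-\sqrt5)\pi}{4}.
\]

\section{Concluding remarks}

Theorem~\ref{thm:delta} does not cover vertices of degree two, which amount to point interactions inside the edges. The proof of Theorem~\ref{thm:potential} uses $q$ only through the asymptotics stated after \eqref{eq:T}. It therefore allows finitely many such interactions on each edge of a simple graph $G$.

On loops they make a real difference. In $\Gamma_d$, put a $\delta$ interaction of strength $\alpha'\ne0$ at one third of each edge of direction $\mathbf e_1$. The transfer matrix of this edge satisfies $T_{11}-T_{22}=(\alpha'/k)\sin(k\ell_1/3)$. Hence $|T_{11}|=|T_{22}|^{-1}\ne1$ at infinitely many of its Dirichlet eigenvalues. A Bloch solution at such an energy vanishes at the vertices. For almost all lengths it then vanishes on the other edges, and the vertex condition makes it zero. So there are infinitely many gaps for every $d$. We have not classified the potentials on non-simple graphs which leave the number of gaps finite.

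Our classification also leaves aside vertex couplings other than $\delta$, and length vectors confined to a rational subspace. The tubes of Section~\ref{s:examples} show that in the latter case maximality is no longer necessary.

\end{document}
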